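# Effective Asymptotics of Rational Diagonals in Time Quadratic in the Bézout Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic combinatorics in several variables reads the diagonal asymptotics of a rational function from its minimal critical points. For a function of degree $d$ in $n$ variables with $h$-bit coefficients, the best known complexity bounds grow like $d^{4n}$ when the power series is non-negative and like $d^{9n}$ otherwise. Assuming only that there are minimal critical points and that they are smooth and nondegenerate, we compute the asymptotics in $\tilde O(hd^{2n+4})$ bit operations, with no positivity hypothesis. The exponent $2n$ is optimal among algorithms that print an integer polynomial vanishing at the exponential growth rate.

## 1 Introduction

A basic task in enumeration is to pass from a finite description of a generating function to the asymptotics of its coefficients. Here the description is a quotient of integer polynomials
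$$F(z)=\frac{G(z)}{H(z)}=\sum_{i\in\mathbb N^n}f_iz^i,\qquad H(0)\ne0,$$
and the sequence is the diagonal $f_{k,\dots,k}$. The theory of Pemantle and Wilson [16, 17] expresses its asymptotics through zeros of $H$ that are both *critical*, an algebraic condition, and *minimal*, a condition on moduli. The second condition is the expensive one. It is easier to handle when $F$ is *combinatorial*, meaning that its series has non-negative coefficients.

Our main result, stated precisely as Theorem 3, is the following.

**Theorem.** *Let $G,H\in\mathbb Z[z_1,\dots,z_n]$ have degrees at most $d$ and coefficients of absolute value at most $2^h$. Suppose that $F=G/H$ has minimal critical points, all smooth and nondegenerate. Whether or not $F$ is combinatorial, a probabilistic algorithm computes the dominant asymptotics of $f_{k,\dots,k}$ in $\tilde O(hd^{2n+4})$ bit operations.*

### Previous Work

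The first complexity bounds are due to Melczer and Salvy. They appear in Melczer's thesis [12, Chapter 8] and were revised in [13].

| Source | Combinatorial case | General case |
|---|---|---|
| [12] | $\tilde O(hd^{4n+5})$ | $\tilde O(2^{3n}hd^{9n+4})$ |
| [13] | $\tilde O(hd^{4n+1}+h^3d^{3n+3})$ | $\tilde O(2^{3n}hd^{9n+5})$ |
| Theorem 3 | $\tilde O(hd^{2n+4})$ | $\tilde O(hd^{2n+4})$ |

The two earlier general bounds are for finding the minimal critical points. They come from a real system in $4n+4$ variables, under assumptions whose genericity is conjectured in those works. Lee, Melczer and Smolčić [10] corrected a case of this minimality test and solved the systems by numerical homotopy. Melczer and Salvy [13] remark that the solver of van der Hoeven and Lecerf [6] could improve their exponents.

### Original Contributions

We never solve a system that encodes minimality. Instead, the critical points are compared in pairs, in a knockout tournament. If one of two points is minimal, the maximum principle on a single complex curve shows which one it is. This is an algorithmic form of the classical analytic-disc argument for the logarithmic convexity of domains of convergence.

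Each comparison needs only $\tilde O(d^2)$ random samples. The reason is an area theorem of Nazarov, Polterovich and Sodin [14], for which we prove a boundary version and a version for roots of polynomials. A local inequality also removes the need to test equality of moduli.

The critical points themselves are computed by known methods: symbolic homotopy as in [20] and Newton lifting as in [5], accelerated by Kedlaya–Umans evaluation [8] as in [6]. We give details because we allow singular and non-isolated solutions. Our separation bounds are summed over all solutions, in the spirit of [3].

Section 2 states the results, Section 3 proves the upper bounds, and Section 4 proves the lower bound.

## 2 Main Algorithms and Results

### 2.1 Complexity Measurements

Throughout, $n,d\ge2$, $h\ge1$ and $D=d^n$. There are at most $2D$ monomials of degree at most $d$. Constants in $O(\cdot)$ are absolute, except in asymptotics as $k\to\infty$. The notation $\tilde O$ hides fixed powers of logarithms, and hence fixed powers of $n$. The *height* of a polynomial is the largest bit size of its coefficients.

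We use the standard quasi-linear algorithms for integers and univariate polynomials [4]. Products and exponentials of vectors are taken coordinate-wise, and $|\cdot|$ is the Euclidean norm.

### 2.2 Assumptions for Asymptotics

Put $\vartheta_j=z_j\,\partial/\partial z_j$. A *critical point* is a zero in $(\mathbb C^*)^n$ of
$$\mathbf f=\big((\vartheta_1-\vartheta_n)H,\ \dots,\ (\vartheta_{n-1}-\vartheta_n)H,\ H\big).$$
A critical point $w$ is *minimal* if $H$ has no zero with $|z_j|<|w_j|$ for all $j$. Let $T(w)$ be the torus $\{|z_j|=|w_j|\text{ for all }j\}$, and define
$$\lambda=\vartheta_nH,\qquad M=\big((\vartheta_i-\vartheta_n)(\vartheta_j-\vartheta_n)H\big)_{i,j<n},\qquad J=\lambda\det M.$$
At a critical point, column operations show that $J$ equals $z_1\cdots z_n$ times the Jacobian determinant of $\mathbf f$. The matrix $\mathcal H=M/\lambda$ is the Hessian used in [12]. Thus $J\neq0$ says exactly that the point is smooth and nondegenerate. Our only assumption is:

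**(A)** $F$ has a minimal critical point $w^*$, and $J\ne0$ at every critical point on $T(w^*)$.

It follows from assumptions (A0), (A1) and (A3) of [12]. We write
$$Z=\{w:\mathbf f(w)=0,\ J(w)\ne0\},\qquad N=|Z|\le D,$$
$$Z^*=Z\cap T(w^*),\qquad \rho=|w_1^*\cdots w_n^*|^{-1}.$$

### 2.3 Numerical Kronecker Representation

Let $u$ be a linear form that is injective on $Z$. For a polynomial $g$, put
$$P(T)=\prod_{w\in Z}(T-u(w)),\qquad Q_g(T)=\sum_{w\in Z}g(w)\frac{P(T)}{T-u(w)},$$
so that $g(w)=(Q_g/P')(u(w))$. We need these polynomials for $g$ in
$$\mathcal G=\{z_1,\dots,z_n,\ G,\ \lambda,\ \lambda^n,\ J,\ z_1\cdots z_n\}.$$

**Proposition 1.** *With probability at least $0.95$, one can compute $u$, $P$ and the $Q_g$ for $g\in\mathcal G$ in $\tilde O(hd^4D^2)$ bit operations. After clearing denominators, they have height $\tilde O(hD)$. The form $u$ has integer coefficients in $[1,100D^2]$, and $|u(w)-u(w')|\ge\frac12\|w-w'\|_\infty$ for $w,w'\in Z$.*

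**Proposition 2.** *From these data, with probability at least $0.98$, one can isolate the roots of $P$ and approximate all $g(w)$, for $g\in\mathcal G$ and $w\in Z$, within $2^{-\kappa}$ in $\tilde O(D\kappa+hD^2)$ bit operations.*

### 2.4 Asymptotics in the General Case

**Theorem 3.** *Assume (A). There is an algorithm that uses $\tilde O(hd^{2n+4})$ bit operations and, with probability at least $3/4$, returns*

- *a square-free $P\in\mathbb Z[T]$ and rational functions $A,B,C\in\mathbb Q(T)$,*
- *a list $U$ of roots of $P$, given by isolating discs,*
- *a determination of $\sqrt{B(u)}$ for each $u\in U$,*

*such that $\rho=\max_{u\in U}|C(u)|$ and*
$$f_{k,\dots,k}=(2\pi k)^{(1-n)/2}\left(\sum_{u\in U}A(u)\sqrt{B(u)}\,C(u)^k+O\!\left(\frac{\rho^k}{k}\right)\right).\tag{1}$$
*It also returns a non-zero integer polynomial vanishing at every $C(u)$. The values of $A,B,C$ on $U$ can be refined to precision $2^{-\kappa}$ in $\tilde O(d^n\kappa+hd^{2n})$ bit operations.*

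We write the error additively because the sum can cancel. When the sum has exact order $\rho^k$, this is the factor $1+O(1/k)$ of [12]. The list $U$ may contain extra roots with $|C(u)|<\rho$, whose terms are absorbed by the error. Corollary 13 removes them if desired.

**Algorithm 1 (DiagonalAsymptotics).**

1. Compute a numerical Kronecker representation of $Z$.
2. Run a balanced knockout tournament on $Z$, using the procedure Compare of Section 3.6.
3. Let $U$ encode the points of $Z$ whose coordinate-wise moduli are close to those of the winner.
4. Return $P$, $U$, $A=-Q_G/Q_\lambda$, $B=Q_{\lambda^n}/Q_J$ and $C=P'/Q_{z_1\cdots z_n}$.

**Theorem 4.** *There is a constant $c$ such that, for $d\ge n^2$ and integers $h\ge cn\log d$, some combinatorial input satisfying (A) has the following property. The set $Z^*$ is a single positive point, and every non-zero integer polynomial vanishing at $\rho$ occupies $\Omega(hd^{2n-2})$ bits in dense representation.*

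## 3 Algorithm Correctness and Complexity

### 3.1 Bounds at Critical Points

Let $\mathsf h$ denote the absolute logarithmic Weil height. The arithmetic Bézout inequality of Martínez and Sombra [11] bounds the total height of the isolated zeros in $(\mathbb C^*)^n$ of $n$ integer polynomials $f_j$ of degree at most $d$ by $d^{n-1}\sum_j\log\|f_j\|_1$. Hence
$$\sum_{w\in Z}\mathsf h(w)=\tilde O(hd^{n-1}).\tag{2}$$
We use two standard facts. For $g\in\mathbb Z[z]$, one has $\mathsf h(g(w))\le\deg g\cdot\mathsf h(w)+\log\|g\|_1$. For a Galois-stable family of non-zero algebraic numbers,
$$\sum_\alpha\big|\log|\alpha|\big|\le2\sum_\alpha\mathsf h(\alpha).\tag{3}$$

For $w\in Z$, let $x_w=(\log|w_1|,\dots,\log|w_n|)$, and write $x^*=x_{w^*}$. Choose an integer $\mu_w$ that exceeds
$$n\big(h+n\log d+d\|x_w\|_\infty\big)+\log^+|1/J(w)|$$
by at most $2$. Applying (2) and (3) to the coordinates and to $J$ gives
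$$K:=\sum_{w\in Z}\mu_w=\tilde O(hD).\tag{4}$$

For $x\in\mathbb R^n$, let $\ell(x)$ be the mean of its coordinates. Put $x^\perp=x-\ell(x)\mathbf 1$, which lies in $W=\{x:\ell(x)=0\}$. Define
$$V(z)=-\log\min\{|t|:H(tz)=0\},$$
with value $-\infty$ if there is no such $t$. Then $V(e^cz)=V(z)+c$ for real $c$. If $H$ has no zero in the open polydisc with radii $e^x$, as is the case for $x=x^*$, then
$$V(z)\le\max_j(\log|z_j|-x_j).\tag{5}$$

**Lemma 5.** *There is an absolute constant $c_0\ge3$ such that, for $w\in Z$ and $\epsilon_w=2^{-c_0\mu_w}$, the following hold.*

1. *No other zero of $\mathbf f$ lies within $\epsilon_w$ of $w$, in ordinary or in logarithmic coordinates.*
2. *For each $y\in W$ with $|y|\le\epsilon_w$, some $\theta\in W$ satisfies $V(we^{y+i\theta})\ge\epsilon_w|y|^2$. If $|y|=\epsilon_w/4$, such a $\theta$ can be computed from $O(\mu_w)$ bits of $w$ and $y$ in $\tilde O(D\mu_w)$ bit operations.*

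*Proof.* Write $\mu=\mu_w$. For $|\xi|\le1/d$, the function $H(we^\xi)$ and its derivatives of order at most three are bounded by $2^{O(\mu/n)}$. Cramer's rule then bounds $1/\lambda$, $M^{-1}$ and the inverse Jacobian at $w$ by $2^{O(\mu)}$. Taylor's formula gives the first claim.

The implicit function theorem gives a holomorphic function $\varphi$ on a ball of radius $2^{-O(\mu)}$ in $W+iW$ with $H(we^{\eta-\varphi(\eta)\mathbf 1})=0$ and
$$\varphi(\eta)=q(\eta)+O\big(2^{O(\mu)}|\eta|^3\big),\qquad q(\eta)=\frac1{2n}\sum_{i,j<n}\mathcal H_{ij}(w)\eta_i\eta_j.\tag{6}$$
In particular $V(we^\eta)\ge\operatorname{Re}\varphi(\eta)$.

The real quadratic form $\operatorname{Re}q$ changes sign under $\eta\mapsto i\eta$, and its eigenvalues have modulus at least some $\beta=2^{-O(\mu)}$. So $\operatorname{Re}q\ge\beta|\eta|^2$ on a real subspace of dimension $n-1$. For $y\ne0$, this subspace meets the $n$-dimensional space $\mathbb Ry+iW$ non-trivially, since the ambient real dimension is $2n-2$.

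After a change of sign and a small perturbation, we obtain a vector
$$\eta_0=t\,y/|y|+i\theta_0,\qquad |\eta_0|\le2,\quad t\ge2^{-O(\mu)},\quad\operatorname{Re}q(\eta_0)\ge\beta/4.$$
The vector $\eta=|y|\eta_0/t$ has real part $y$, and
$$\operatorname{Re}\varphi(\eta)\ge\beta|y|^2/16-2^{O(\mu)}|y|^3\ge2\epsilon_w|y|^2$$
when $c_0$ is large. The case $y=0$ is trivial.

To compute $\eta_0$, complete squares in a rational approximation of $\operatorname{Re}q-\frac\beta2|\cdot|^2$ on $\mathbb Ry+iW$. This finds a vector on which the form is positive. The spare factor $2$ allows us to round $\theta$ to $O(\mu)$ bits. ∎

**Corollary 6.** *Suppose $H$ has no zero in the open polydisc with radii $e^x$. If $w\in Z$ and $y=(x-x_w)^\perp$ satisfies $|y|\le\epsilon_w$, then $\ell(x_w)-\ell(x)\ge\epsilon_w|y|^2$.*

*Proof.* Apply (5) to the point $we^{y+i\theta}$ of Lemma 5. Its logarithmic moduli are $x+(\ell(x_w)-\ell(x))\mathbf 1$. ∎

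It follows that $Z^*$ contains every minimal point $w\in Z$. Indeed, the domain of convergence of $1/H$ is logarithmically convex, so the corollary applies near both ends of the segment $[x_w,x^*]$. The two inequalities force $x_w=x^*$.

### 3.2 Smooth Point Asymptotics

The following formula is due to Pemantle, Wilson and Baryshnikov [1, 16, 17]. We recall a proof to show that (A) suffices.

**Proposition 7.** *Under (A),*
$$f_{k,\dots,k}=(2\pi k)^{(1-n)/2}\left(\sum_{w\in Z^*}\frac{-G(w)}{\lambda(w)\sqrt{\det\mathcal H(w)}}(w_1\cdots w_n)^{-k}+O\!\left(\frac{\rho^k}k\right)\right).$$
*The eigenvalues of $\mathcal H(w)$ have non-negative real parts, and $\sqrt{\det\mathcal H(w)}$ is the product of their principal square roots.*

*Proof.* Singular zeros of $H$ are critical points with $J=0$, so every zero on $T(w^*)$ is smooth. At such a zero, $(\vartheta_jH)_j$ is a non-zero complex multiple of a non-negative vector [16, Lemma 2.1]. Hence for $z\in T(w^*)$, the roots of $t\mapsto H(tz)$ satisfy $|t|\ge1$, and those with $|t|=1$ are simple.

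The coefficient $f_{k,\dots,k}$ is the average of $(z_1\cdots z_n)^{-k}[t^{nk}]F(tz)$ over the quotient of $T(w^*)$ by scalar rotations. Take a fine smooth partition of unity, and on each piece take residues at the roots near $|t|=1$. Up to an exponentially smaller error, this gives finitely many Fourier–Laplace integrals whose phases have non-negative real part.

The stationary points with $|t|=1$ correspond to the points $tz\in Z^*$. Away from them the contribution is $O(\rho^kk^{-m})$ for every $m$ [7, Theorem 7.7.1]. Near $w\in Z^*$, write $z=we^{i\theta}$ with $\theta\in W$. The measure is $n(2\pi)^{1-n}d\theta_1\cdots d\theta_{n-1}$, the amplitude at $\theta=0$ is $-G(w)/(n\lambda(w))$, and the exponential factor is $(w_1\cdots w_n)^{-k}e^{nk\varphi(i\theta)}$. Stationary phase [7, Theorem 7.7.5] and (6) give the formula. ∎

### 3.3 Computing the Kronecker Representation

We begin with a variant of Kedlaya–Umans evaluation [8].

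**Lemma 8.** *Let $g\in\mathbb Z[z]$ have degree at most $d$ and height at most $b$.*

1. *Its values at $m$ points with $b$-bit integer coordinates can be found in $\tilde O(bd^2(m+D^2))$ bit operations.*
2. *Its values at $m$ points of $\mathbb Z[T]^n$, of degree less than $\delta$ and height at most $\eta$ with $\eta\ge b$, can be found in $\tilde O(d^4m\delta\eta+bd^2D^2)$ bit operations.*

*Proof.* (1) Let $l=\log(bD)$. The values are determined modulo the primes $q\le O(bd+\log D)$. For each $q$, replace the coefficients and coordinates by their residues in $[0,q)$. The new integer values are determined modulo the primes $p\le O(dl)$. There are $\tilde O(bd^2)$ pairs $(q,p)$.

For each pair, tabulate the reduced polynomial $\bar g$ modulo $p$ on $\{0,\dots,d^2-1\}^n$. Treating one variable at a time, this costs $\tilde O(D^2)$. If $p\le d^2$, every required value is in the table.

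Otherwise $d=O(l)$ and $p=O(l^2)$. Write a point of $[0,p)^n$ in base $d$ as $\sum_{i<r}d^ia_i$, where $r=\lceil\log_dp\rceil$. The polynomial $\bar g(\sum t_ia_i)$ has total degree at most $d$ in $t$. By Newton's difference formula, its value at $(1,d,\dots,d^{r-1})$ is a fixed integer combination of its values at the points $t\in\mathbb N^r$ with $\sum t_i\le d$. These values are in the table, and there are at most $(d+1)^r\le(dp)^2=l^{O(1)}$ of them. All lookups can be done together by sorting.

(2) The results have degree less than $d\delta$ and height $\tilde O(d\eta)$. Take $\tilde O(d\eta/b)$ moduli of $\tilde O(b)$ bits, which are powers of distinct primes larger than $d\delta$. Evaluate the arguments at $T=1,\dots,d\delta$ modulo each of them. Apply part (1) to all the resulting points at once, then interpolate and use Chinese remaindering. ∎

*Proof of Proposition 1.*

**Step 1: Bound the output.** Let $a_Z$ be the positive integer for which $a_Z\prod_w(T-\Lambda\cdot w)$ is primitive in $\mathbb Z[T,\Lambda]$. Gauss's lemma gives $\prod_w\max(1,\|w\|_p)=|a_Z|_p^{-1}$ for every prime $p$, and so
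$$\log a_Z+\sum_w\log^+\|w\|_\infty=\sum_w\mathsf h(w).$$
Since $\deg g\le nd$ for $g\in\mathcal G$, the polynomials $a_Z^{nd}P$ and $a_Z^{nd}Q_g$ are integral. By (2) they have height $\tilde O(hD)$. The non-zero integer $a_Z^{nd+1}\prod_wJ(w)$ also has $\tilde O(hD)$ bits.

Choose a random prime $p$ of size $(hD)^c$, for a large constant $c$. With probability at least $0.98$, it does not divide this integer. By Hensel's lemma, reduction is then a bijection from $Z$ to the set $Z_p\subset\overline{\mathbb F}_p^{\,n}$ defined by $\mathbf f=0$ and $J\ne0$.

**Step 2: Choose the linear form.** Over $\mathbb F_p$, consider the system
$$t\,\mathbf f_j(z)+(1-t)(z_j-1)\cdots(z_j-d)=0,\qquad1\le j\le n.$$
It has $D$ power series solutions $z^{(i)}(t)$, which exhaust the Bézout bound. Extend the valuation at $t=1$ to the algebraic closure of $\mathbb F_p(t)$. Each solution then has a limit in projective space. By Hensel's lemma, each point of $Z_p$ is the limit of exactly one solution.

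Choose the coefficients of $u$ uniformly in $[1,100D^2]$. We require that $u$ separate distinct finite limits, be non-zero at limits at infinity, and satisfy the inequalities of the proposition. These are at most $2D^2$ conditions. Each excludes at most one value of a suitable coefficient when the others are fixed. So they all hold with probability at least $0.98$.

**Step 3: Solve modulo $p$.** Let $P_t$ and $Q_{t,j}$ be the analogues of $P$ and $Q_{z_j}$ for the points $z^{(i)}(t)$. By Poisson's formula, $\prod_i(T-\Lambda\cdot z^{(i)}(t))$ is a resultant divided by its leading coefficient in $T$. This resultant has degree at most $nd^{n-1}$ in $t$. Differentiating in $\Lambda$ shows that all coefficients of $P_t$ and $Q_{t,j}$ are rational functions of degree at most $nd^{n-1}$.

Compute all the series to order $O(nD)$ by simultaneous Newton iteration. By Lemma 8 this costs $\tilde O(d^4D^2)$. Product trees and Padé approximation then give $P_t$ and the $Q_{t,j}$ in $\tilde O(D^2)$.

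Multiply these polynomials by the least power of $1-t$ that clears the poles of $P_t$ at $1$, and set $t=1$. Call the results $\bar P$ and $\bar Q_j$. On an unbounded solution, $u$ has a pole of order at least that of every coordinate. So these specializations exist, and the roots of $\bar P$ are the values of $u$ at the finite limits, with multiplicity. At a simple root, $\bar Q_j/\bar P'$ is the $j$th coordinate of the limit.

Keep the simple roots, and remove by a gcd those where $J=0$. Another use of Lemma 8 evaluates $\lambda$ and $M$ for this purpose. We obtain $P$ modulo $p$, and polynomials $v_j$ with $z_j=v_j(u)$ on $Z_p$.

**Step 4: Lift.** Given $P$ and $v$ modulo $p^k$, compute
$$\tilde v=v-\operatorname{Jac}(\mathbf f)(v)^{-1}\mathbf f(v),\qquad e=u(\tilde v)-T$$
modulo $(P,p^{2k})$. The representation modulo $p^{2k}$ is $P-(eP'\bmod P)$ and $\tilde v-(e\tilde v'\bmod P)$ [5, Section 4].

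Continue until $p^k$ has $\tilde O(hD)$ bits, and form $Q_g=P'g(v)\bmod P$. Rational reconstruction recovers the output. Determinants and adjugates take $n^{O(1)}$ ring operations, and inverses are lifted by Newton iteration. The dominant cost is $\tilde O(1)$ calls to Lemma 8 with $m=1$, $\delta=D$ and $\eta=\tilde O(hD)$, which is $\tilde O(hd^4D^2)$. ∎

### 3.4 Numerical Approximation

We use two univariate results.

- For a monic polynomial of degree $N$ with roots in the unit disc, and $b\ge N\log N$, one can find a product of linear factors that approximates it with relative coefficient error $2^{-b}$ in $\tilde O(Nb)$ bit operations (Pan [15]).
- A polynomial of degree at most $N$ and height $\eta$ can be evaluated within $2^{-b}$ at $N$ points of bounded modulus in $\tilde O(N(N+\eta+b))$ bit operations [9, Theorem 10].

*Proof of Proposition 2.* Choose a random integer $c\in[1,100D]$. With probability at least $0.98$, all the numbers $s_w=1/(u(w)-c)$ lie in the unit disc. For $w'\ne w$, Lemma 5 gives
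$$|s_w-s_{w'}|\ge\frac{\min(1,|u(w)-u(w')|)}{2|u(w')-c|^2}\ge2^{-O(\mu_{w'})}.$$
The bound depends only on $w'$, so $\prod_{w'\ne w}|s_w-s_{w'}|\ge2^{-O(K)}$.

Apply Pan's algorithm to $\prod_w(T-s_w)$, which is a scalar multiple of $T^NP(c+1/T)$. By Rouché's theorem, coefficient precision $b+O(K)$ isolates all the $s_w$ and locates them within $2^{-b}$.

Finally, $g(w)$ is the quotient of $T^{N-1}Q_g(c+1/T)$ by $T^{N-1}P'(c+1/T)$ at $T=s_w$. The denominator is $\prod_{w'\ne w}(s_{w'}-s_w)/s_{w'}$, of modulus at least $2^{-O(K)}$. Thus $b=\kappa+\tilde O(hD)$ suffices. ∎

### 3.5 Area Estimates for Exponential Sums

Write $\zeta=\sigma+is$. Let $Q(\zeta,r)$ be the closed square with centre $\zeta$ and half-side $r$, intersected with $\{\sigma\ge0\}$. Fix an integer $L\ge3$ and a set of at most $L$ frequencies in $[-L,L]$. An *exponential sum* is a function $\sum c_\nu e^{\nu\zeta}$ with these frequencies. We need two known results.

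- A non-zero sum of $m$ exponentials, with real frequencies in an interval of length $\omega$, has at most $m-1+\omega l/2\pi$ zeros in a closed horizontal strip of height $l\ge0$ (Pólya; [18, Part III, Problem 206.2]).
- If a non-zero harmonic function on the unit disc vanishes at $0$ and has at most $m$ sign changes on the unit circle, where $m\ge2$, then it is positive on a set of area at least $c/\log m$ (Nazarov, Polterovich and Sodin [14, Theorem 1.8]).

**Lemma 9.** *There is an absolute constant $c_2>0$ with the following property. Let $f=E_1/E_2$ be a quotient of exponential sums, with $E_2$ non-vanishing on $Q=Q(\zeta_1,r)$, where $\operatorname{Re}\zeta_1\ge0$ and $r\le1$. Suppose that $\{\zeta\in Q:\operatorname{Re}f\le0\}$ avoids the line $\sigma=0$ and has area at most $c_2r^2/\log^5L$. Then $\operatorname{Re}f(\zeta_1)>0$.*

*Proof.* Put $\delta=c_1r/\log^2L$. We choose $c_1$ small, and then $c_2$ small in terms of $c_1$.

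**Step 1: Interior points.** We claim that $\operatorname{Re}f(\zeta)>0$ whenever the full square of half-side $\delta$ about $\zeta$ lies in $Q$. Otherwise consider the harmonic function $\psi=\operatorname{Re}f(\zeta)-\operatorname{Re}f$. It is not identically zero, by the area hypothesis. Shrink the square slightly so that $\psi$ does not vanish identically on any side.

On each side, $|E_2|^2\psi$ is a sum of at most $L^2$ exponentials. By Pólya's bound, $\psi$ has $O(L^2)$ sign changes on the boundary. The conformal map from the disc to the square has derivative $c\delta(1-z^4)^{-1/2}$ up to rotation, whose modulus is at least a constant times $\delta$. The area theorem therefore gives $\psi>0$, and so $\operatorname{Re}f<0$, on a set of area at least $c'\delta^2/\log L$. This contradicts the hypothesis.

**Step 2: Winding near the boundary.** It remains to exclude $\operatorname{Re}f(\zeta_1)\le0$ with $0<\operatorname{Re}\zeta_1<\delta$. Translate so that $\zeta_1$ is real, and put $g=f-f(\zeta_1)$. In the rectangle $[0,r/2]\times[-r/2,r/2]$ we have $\operatorname{Re}g>0$ for $\sigma=0$ and for $\sigma\ge\delta$, while $g(\zeta_1)=0$.

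On each horizontal segment without zeros, let $\alpha(\sigma,s)$ be the continuous argument of $g$ that is principal for $\sigma\ge\delta$. A non-zero real exponential sum has fewer than $L$ real zeros. Hence the arguments of the numerator and denominator of $g$ each oscillate by at most $\pi L$ along the segment, and $|\alpha|\le2\pi L+\pi/2$.

There is thus an integer $k(s)$ with
$$|\alpha(0,s)-2\pi k(s)|<\pi/2,\qquad |k(s)|\le L.$$
By the argument principle, $k$ is a non-decreasing step function whose jumps count the zeros of $g$. It jumps at $s=0$. After reflecting in the real axis if necessary, $k(s)\ge1$ for $s>0$.

Split $(0,r/2)$ into $\lceil\log_2L\rceil+1$ equal intervals of length $\tau$. The function $k$ cannot more than double on all of them. So on one open interval $I$ we have $m\le k\le2m$ for some $m\ge1$. Let $\xi_1,\dots,\xi_p$ be the zeros of $g$ with ordinate in $I$, counted with multiplicity. Then $p\le m$.

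**Step 3: Average over $I$.** The function
$$\eta=\alpha-\sum_{i=1}^p\operatorname{Arg}(\zeta-\xi_i)$$
is a branch of the argument of $g/\prod(\zeta-\xi_i)$, so it is harmonic on $[0,r/2]\times I$. It is $O(m)$ for $\sigma=0$ and for $\sigma\ge\delta$, and it is $O(L)$ everywhere.

On $[0,\delta]\times I$, compare $\eta$ with multiples of the harmonic function $\cos(\sigma/\delta)\cosh((s-s_I)/\delta)$, where $s_I$ is the midpoint of $I$. Over the middle third of $I$ this gives
$$|\eta|=O\big(m+Le^{-\tau/3\delta}\big)=O(m),$$
since $\tau/\delta$ is a large multiple of $\log L$.

Let $\chi\ge0$ be a smooth function supported in this middle third, with $\int\chi=1$, $\chi=O(1/\tau)$ and $\int|\chi''|=O(1/\tau^2)$. The function $Y(\sigma)=\int\eta\chi\,ds$ satisfies $Y=O(m)$ and $Y''=-\int\eta\chi''\,ds=O(m/\tau^2)$ on $[0,\tau]$. Hence $Y'=O(m/\tau)$ there.

Also, $\operatorname{Arg}(\zeta-\xi_i)$ changes by at most $\min(\pi,\delta/|s-\operatorname{Im}\xi_i|)$ between $\sigma=0$ and $\sigma=\delta$. Therefore
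$$\int\big(\alpha(0,s)-\alpha(\delta,s)\big)\chi(s)\,ds=O\!\left(m\,\frac\delta\tau\log\frac\tau\delta\right).$$
But $\alpha(0,s)-\alpha(\delta,s)\ge2\pi m-\pi\ge\pi m$. This is a contradiction when $c_1$ is small. ∎

**Lemma 10.** *Let $z_0\in(\mathbb C^*)^n$, $v\in\mathbb R^n$ and $L\ge2D+d\|v\|_\infty$. Let $\Phi(\zeta)$ be $V(z_0e^{\zeta v})$ minus a real constant. Suppose that $\Phi\le0$ on $\sigma=0$, and that $\Phi(\zeta_0)>0$ with $\operatorname{Re}\zeta_0\ge0$. Then*
$$S=\{\zeta\in Q(\zeta_0,1/4):\Phi(\zeta)\ge\Phi(\zeta_0)\}$$
*has area at least $c_2/(16d^2\log^5L)$.*

*Proof.* The number $e^{V(z_0e^{\zeta v})}$ is the largest modulus of a root of the monic polynomial
$$p_\zeta(y)=y^dH(z_0e^{\zeta v}/y)/H(0).\tag{7}$$
Let $y_0\neq0$ be a root of $p_{\zeta_0}$ of largest modulus, and put $E_k(\zeta)=y_0^kp_\zeta^{(k)}(y_0)$. These are exponential sums with frequencies $i\cdot v$, where $i\in\mathbb N^n$ has total degree at most $d$. The sum $E_d$ is a non-zero constant, and $E_0(\zeta_0)=0$.

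Outside $S$, all roots of $p_\zeta$ have modulus less than $|y_0|$. By the Gauss–Lucas theorem, so do the roots $y_i$ of $p_\zeta^{(k)}$. For $k<d$, the quotient
$$\frac{E_{k+1}}{E_k}=\sum_i\frac1{1-y_i/y_0}$$
then has positive real part, and so does its reciprocal.

Suppose that the area of $S$ is smaller than claimed. If $E_{k+1}$ has no zero in $Q(\zeta_0,(k+1)/4d)$, then Lemma 9, applied to $E_k/E_{k+1}$ with $r=1/4d$, shows that $E_k$ has no zero in $Q(\zeta_0,k/4d)$. Descending from $k=d-1$ gives $E_0(\zeta_0)\ne0$, a contradiction. ∎

### 3.6 Comparing Two Critical Points

Put $\epsilon=2^{-c_0K}$, so that $\epsilon\le\epsilon_w$ for all $w$. Fix approximations $\tilde\ell_w$ to $\ell(x_w)$ with error at most $\epsilon^{12}$. Call $w\in Z$ *good* if
$$|(x_w-x^*)^\perp|\le\epsilon_w\qquad\text{and}\qquad\tilde\ell_w\le\tilde\ell_{w^*}.$$
The point $w^*$ is good. For a good point $w$, Corollary 6 gives
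$$\epsilon\,|(x_w-x^*)^\perp|^2\le\ell(x_w)-\ell(x^*)\le2\epsilon^{12}.$$
Together with (5), this implies
$$|x_w-x^*|\le\epsilon^5\qquad\text{and}\qquad V\le\epsilon^5\ \text{ on }T(w).\tag{8}$$

**Proposition 11.** *Given $a,b\in Z$ to $O(dK)$ bits, a procedure Compare returns one of them in $\tilde O(d^3D(\mu_a+\mu_b)+K)$ bit operations. If at least one of them is good, the point returned is good with probability at least $1-1/(100D)$.*

*Proof.* Label the points so that $\tilde\ell_a\le\tilde\ell_b$. Put $v=x_b-x_a$ and $\mu=\mu_a+\mu_b$.

**Step 1: Nearby points.** Approximate $|v^\perp|$ within $\epsilon_a/8$. If the result is at most $\epsilon_a/2$, return $a$. This is correct, because if $b$ is good then $|(x_a-x^*)^\perp|\le5\epsilon_a/8+\epsilon^5\le\epsilon_a$, and so $a$ is good too.

**Step 2: Restrict to a strip.** Otherwise $|v^\perp|\ge3\epsilon_a/8$. Put $\sigma_0=\epsilon_a/(4|v^\perp|)\le2/3$, and compute $\theta$ by Lemma 5 for $w=a$ and $y=\sigma_0v^\perp$. Define
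$$\Phi(\zeta)=V(ae^{i\theta+\zeta v})-\epsilon^5,\qquad\gamma=\epsilon_a^3/32.$$
Then
$$\Phi(\sigma_0)\ge\epsilon_a^3/16-2\epsilon^{12}-\epsilon^5\ge\gamma.\tag{9}$$

Up to a constant, $\Phi$ is the logarithm of the spectral radius of the companion matrix of (7). It is therefore subharmonic, by Vesentini's theorem [19, Section 6.4]. On the strip $0\le\sigma\le1$, Cauchy's root bound gives $\Phi\le O(\mu)$. By (8):

- if $a$ is good, then $\Phi\le0$ on $\sigma=0$;
- if $b$ is good, then $\Phi\le0$ on $\sigma=1$.

We can evaluate $\Phi^+=\max(\Phi,0)$ within $\gamma/100$ at a point of the strip in $\tilde O(dD\mu)$ bit operations. To do so, compute the coefficients of (7) to $O(d\mu)$ bits, scale its roots into the unit disc, and apply Pan's algorithm. A coefficient error $2^{-b}$ changes the largest root modulus of the scaled polynomial by $O(2^{-b/d})$.

**Step 3: Search along the strip.** To *probe* an integer $j$, draw $\tilde O(d^2)$ uniform points in $[0,1]\times[2j-2,2j+2]$. Let $m_j\ge0$ be the largest of the computed values of $\Phi^+$. Only the first $O(d\mu)$ bits of each point need to be drawn. Put $M_j=0.9^{|j|}m_j$.

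Probe $0$, and return $b$ if $m_0<\gamma/2$. Otherwise choose $R=O(\mu)$ so large that $M_{\pm R}<\gamma/2$. Starting from $(-R,0,R)$, maintain indices $i<j<k$ with $M_j\ge M_i,M_k$. At each step, probe the midpoint of the longer gap, and retain the better of the two inner indices with its two neighbours. After $O(\log R)$ probes the indices are consecutive, and
$$m_j\ge\gamma/2,\qquad m_{j\pm1}\le m_j/0.9.\tag{10}$$
Let $\zeta^*=\sigma^*+is^*$ be the sample that gave $m_j$. Return $a$ if $\sigma^*\ge1/2$, and $b$ otherwise. The cost is as claimed.

**Step 4: Correctness.** Suppose that $a$ is good. Apply Lemma 10 at a maximum point of $\Phi$ in each rectangle $[0,3/4]\times[2j-1,2j+1]$ where this maximum is positive. By a union bound, with probability at least $1-1/(100D)$,
$$\Phi\le m_j+\gamma/100\quad\text{on }[0,3/4]\times[2j-1,2j+1],\quad\text{for all }|j|\le R.\tag{11}$$
In this analysis the samples for unprobed indices are also regarded as drawn. By (9) and (11), $m_0\ge\gamma/2$, so the search takes place.

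Suppose that $\sigma^*\le1/2$. By (10) and (11), $\Phi\le1.14\,m_j$ on the rectangle $[0,3/4]\times[s^*-1,s^*+1]$, and $\Phi\le0$ on its left side. The harmonic function
$$\psi(\sigma,s)=\frac{\sinh\big(\frac\pi2(\frac34-\sigma)\big)}{\sinh(3\pi/8)}\cos\big(\tfrac\pi2(s-s^*)\big)$$
is at most $1$ on that side and vanishes on the other three. Moreover $\psi(\zeta^*)\ge\sinh(\pi/8)/\sinh(3\pi/8)>1/4$. The maximum principle gives
$$0.98\,m_j\le\Phi(\zeta^*)\le1.14\,m_j\,(1-\psi(\zeta^*))<0.86\,m_j,$$
which is impossible. So $a$ is returned.

If $b$ is good, then either the procedure returns $b$ after the first probe, or the same argument for $\Phi(1-\zeta)$ shows that $\sigma^*<1/2$. In both cases $b$ is returned. ∎

### 3.7 Correctness and Complexity of the Main Algorithm

*Proof of Theorem 3.* By Propositions 1 and 2, we obtain the Kronecker representation, the numbers $\mu_w$, and all points of $Z$ with their logarithms to $O(dK)$ bits. This costs $\tilde O(hd^4D^2)$.

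In the tournament, each point takes part in at most $\lceil\log_2N\rceil$ comparisons. By (4) and Proposition 11, the total cost is $\tilde O(d^3DK)=\tilde O(hd^3D^2)$. With probability at least $0.99$, a good point survives every round, so the winner $w_0$ is good.

Approximate each $|x_w-x_{w_0}|$ within $\epsilon^3$, and put $u(w)$ in $U$ if the result is at most $\epsilon^2$. By (8), every point of $Z^*$ is selected, and every selected point has $|x_w-x^*|\le2\epsilon^2$.

By Corollary 6, a selected point with $x_w\ne x^*$ has $\ell(x_w)>\ell(x^*)$, that is, $|C(u(w))|<\rho$. Its term in (1) is exponentially smaller than $\rho^k$. Hence (1) follows from Proposition 7.

For each selected point, approximate the eigenvalues of $\mathcal H(w)$ to $O(\mu_w)$ bits, at cost $\tilde O(D\mu_w)$. For $w\in Z^*$, they lie in the closed right half-plane and have modulus at least $2^{-O(\mu_w)}$. This precision therefore determines the branch of $\sqrt B$. For the other selected points, either branch is valid.

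By Step 1 of Section 3.3, the polynomial $a_Z^n\prod_w(T-w_1\cdots w_n)$ is integral of height $\tilde O(hD)$. A numerical product tree at precision $\tilde O(hD)$, followed by continued fractions, recovers it up to a scalar in $\tilde O(hD^2)$. Its reversal vanishes at every $C(u)$.

The refinement bound follows from Proposition 2, since $\lambda$, $J$ and $z_1\cdots z_n$ have modulus at least $2^{-O(K)}$ on $Z$. The failure probabilities sum to less than $1/4$. ∎

**Remark 12.** For combinatorial $F$, the algorithm of [12] also detects when no minimal critical point exists. This feature can be kept within the bound of Theorem 3.

Under the remaining assumptions of [12], if there is a minimal critical point then there is a positive one, and a positive critical point $w$ is minimal exactly when $H(tw)\neq0$ for $0<t<1$ [12, Chapters 6 and 8]. By Lemma 5, at most one positive point is selected. Test it by a Sturm–Habicht sequence.

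The signs needed are those of integer polynomials in $w$ of degree $O(d^2)$ and height $\tilde O(hd)$. By (2) and (3), their non-zero values have modulus at least $2^{-\tilde O(hdD)}$. Computing subresultants from approximations of this precision costs $\tilde O(hdD^2+hd^4D)$.

**Corollary 13.** *Under (A), the set $Z^*$ can be determined exactly by a probabilistic algorithm in $\tilde O(hd^{4n})$ bit operations.*

*Proof.* Let $w$ be selected with $x_w\ne x^*$. The point $w^*\overline{w^*}/w=\overline w\,e^{2(x^*-x_w)}$ is not a zero of $\mathbf f$, by Lemma 5. Apply (2) and (3) to the non-zero values $\mathbf f_j(w'w''/w''')$, indexed by triples in $Z^3$. Each has modulus at least $2^{-\tilde O(hD^3)}$.

Since $\mathbf f(\overline w)=0$, a bound of the same form holds for $|x_w-x^*|$. By Corollary 6, it also holds for $\ell(x_w)-\ell(x^*)$. So precision $\tilde O(hD^3)$ identifies the selected points at which $\ell(x_w)$ is least, and these form $Z^*$. Proposition 2 gives the cost, as $2n+4\le4n$. ∎

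## 4 Optimality of the Exponent

*Proof of Theorem 4.* Let $m=d-n+1$ and $N=m^{n-1}$. Then $N\ge3$, and $N\ge d^{n-1}/e$ because $d\ge n^2$. Let $p_1,\dots,p_{n-1}$ be the first primes, and put
$$S=2^h+\sum_{j<n}\left(\frac{m-1}{z_j}+p_jz_j^{m-1}\right),\qquad H=1-z_1\cdots z_nS.$$
The polynomial $H$ has degree $d$ and coefficients bounded by $2^h$, and $1/H$ is combinatorial.

The critical points are given by $z_j^m=1/p_j$ for $j<n$, together with $H=0$. At each of them $\lambda=-1$, and $M$ is diagonal and invertible. The positive critical point is minimal by the triangle inequality, and it is the only critical point on its torus. Hence (A) holds, and
$$\rho=2^h+m\sum_{j<n}p_j^{1/m}.$$
By Besicovitch's theorem [2], these radicals generate a field of degree $N$. Comparing real parts shows that only the identity embedding fixes $\rho$. So $\rho$ has $N$ distinct conjugates. For large $c$, they all have the form $2^he^x$ with $|x|\le r:=2^{-h/2}$.

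Let $R=\sum b_jT^j\ne0$ be an integer polynomial of degree $E$ with $R(\rho)=0$. Then $E\ge N$. If $E\ge hN^2$, we are done. Otherwise $E\le2^{h/1000}$ for large $c$.

Let $\beta_j$ be proportional to $b_j2^{hj}$, normalized so that $\max_j|\beta_j|=|\beta_{j_0}|=1$. The function $g(x)=\sum\beta_je^{jx}$ has $N$ zeros in $|x|\le r$, and it is bounded by $3(E+1)$ on $|x|\le1/E$. Dividing out these zeros gives $|g|\le3(E+1)(4Er)^N$ on $|x|=r$. Cauchy's inequality then yields
$$\Big|\sum_j\beta_j\,j^k\Big|\le E^{6N}r^{N/2}\qquad(0\le k\le N/2).\tag{12}$$

Let $I=\{j:|\beta_j|\ge E^{-2N}\}$, and suppose that $|I|\le N/2$. Put $q(X)=\prod_{j\in I\setminus\{j_0\}}(X-j)$. By (12),
$$\Big|\sum_j\beta_jq(j)\Big|\le E^{7N}r^{N/2}<\tfrac12.$$
However, the term $j=j_0$ has modulus at least $1$, and the other terms contribute at most $(E+1)E^{N/2-2N}<1/2$. This contradiction shows that $|I|>N/2$.

List $I$ as $j_1>j_2>\cdots$. Since $|b_{j_1}|\ge1$,
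$$\log_2|b_{j_k}|\ge h(k-1)-2N\log_2E\ge h\,(k-1-N/500).$$
Summing over $k\le\lfloor N/2\rfloor+1$ gives $\Omega(hN^2)=\Omega(hd^{2n-2})$ bits. ∎

## 5 Conclusion

When there are smooth nondegenerate minimal critical points, finding those that govern the asymptotics fits within our bound for solving the critical point equations, and positivity plays no role. For the output of Theorem 3, the upper and lower bounds differ by a factor $\tilde O(d^6)$. The lower bound concerns the annihilating polynomial of $\rho$, and it does not rule out faster algorithms with purely numerical output.

Two limitations remain. For a function that is not combinatorial, our algorithm relies on (A) and does not verify it, whereas the more expensive tests of [10, 12, 13] can report that no minimal critical point exists. We also do not treat functions without minimal critical points. We do not know whether either task can be carried out in $\tilde O(hd^{2n+O(1)})$ bit operations.

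## References

1. Y. Baryshnikov and R. Pemantle. Asymptotics of multivariate sequences, part III: quadratic points. *Adv. Math.* 228 (2011).
2. A. S. Besicovitch. On the linear independence of fractional powers of integers. *J. London Math. Soc.* 15 (1940).
3. I. Emiris, B. Mourrain and E. Tsigaridas. The DMM bound: multivariate (aggregate) separation bounds. *Proc. ISSAC* (2010).
4. J. von zur Gathen and J. Gerhard. *Modern Computer Algebra*, 3rd ed. Cambridge, 2013.
5. M. Giusti, G. Lecerf and B. Salvy. A Gröbner free alternative for polynomial system solving. *J. Complexity* 17 (2001).
6. J. van der Hoeven and G. Lecerf. On the complexity exponent of polynomial system solving. *Found. Comput. Math.* 21 (2021).
7. L. Hörmander. *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer, 1990.
8. K. Kedlaya and C. Umans. Fast polynomial factorization and modular composition. *SIAM J. Comput.* 40 (2011).
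9. A. Kobel and M. Sagraloff. On the complexity of computing with planar algebraic curves. *J. Complexity* 31 (2015).
10. K. Lee, S. Melczer and J. Smolčić. Homotopy techniques for analytic combinatorics in several variables. arXiv:2208.04490.
11. C. Martínez and M. Sombra. An arithmetic Bernštein–Kušnirenko inequality. *Math. Z.* 291 (2019). arXiv:1609.00509.
12. S. Melczer. *Analytic Combinatorics in Several Variables: Effective Asymptotics and Lattice Path Enumeration*. PhD thesis, Waterloo and ENS Lyon, 2017. arXiv:1709.05051.
13. S. Melczer and B. Salvy. Effective coefficient asymptotics of multivariate rational functions via semi-numerical algorithms for polynomial systems. *J. Symbolic Comput.* 103 (2021). arXiv:1905.04187.
14. F. Nazarov, L. Polterovich and M. Sodin. Sign and area in nodal geometry of Laplace eigenfunctions. *Amer. J. Math.* 127 (2005). arXiv:math/0402412.
15. V. Pan. Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding. *J. Symbolic Comput.* 33 (2002).
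16. R. Pemantle and M. C. Wilson. Asymptotics of multivariate sequences I: smooth points of the singular variety. *J. Combin. Theory Ser. A* 97 (2002).
17. R. Pemantle and M. C. Wilson. *Analytic Combinatorics in Several Variables*. Cambridge, 2013.
18. G. Pólya and G. Szegő. *Problems and Theorems in Analysis I*. Springer, 1972.
19. T. Ransford. *Potential Theory in the Complex Plane*. Cambridge, 1995.
20. M. Safey El Din and É. Schost. Bit complexity for multi-homogeneous polynomial system solving: application to polynomial minimization. *J. Symbolic Comput.* 87 (2018).
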